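# Virtual classes from polynomial equations: a short proof of the Kiem–Park theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Park constructed virtual classes in every intersection theory and proved the virtual pullback formula, the torus localization formula and the cosection localization principle. We give a more elementary proof. Up to affine bundles, a morphism with a perfect obstruction theory is cut out globally by polynomial equations. The pullback formula then amounts to concatenating two lists of equations, and the torus formula to restricting equations to a linear subspace. The cosection-localized Gysin map is built directly from the axioms.

## 1. Introduction

Schemes are quasi-projective over a field $k$ of characteristic zero. We fix an intersection theory $H$ in the sense of [KP], such as Chow groups, K-theory of coherent sheaves or algebraic cobordism. The axioms are recalled in §2.

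An *obstruction theory* for $f:X\to Y$ always means a perfect one. It is a map $E\to\mathbb L_f^{\ge-1}$, with $E$ perfect of amplitude $[-1,0]$, that is bijective on $h^0$ and surjective on $h^{-1}$. Its *class* is $\tau_f=[E^\vee]\in K^0(X)$. When $Y=\operatorname{Spec}k$ we write $\tau_X$.

**Theorem.** A morphism $f:X\to Y$ with an obstruction theory has a virtual pullback $f^!:H_*(Y)\to H_{*+\operatorname{rk}\tau_f}(X)$, which depends only on $f$ and $\tau_f$. For $Y=\operatorname{Spec}k$ put $[X]^{\rm vir}=f^!1$.

**(A) Pullback formula.** Virtual pullbacks extend lci pullbacks and refined Gysin maps. They commute with projective pushforwards, smooth pullbacks and each other. If $\tau_{gf}=\tau_f+f^*\tau_g$, then $(gf)^!=f^!g^!$. In particular, $f^![Y]^{\rm vir}=[X]^{\rm vir}$ whenever $\tau_X=\tau_f+f^*\tau_Y$.

**(B) Torus localization.** Let a split torus $\mathsf T$ act linearly on $X$, with an equivariant obstruction theory and fixed locus $\iota:F\to X$. After inverting the first Chern classes of the nontrivial characters,
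$$[X]^{\rm vir}=\iota_*\frac{[F]^{\rm vir}}{e(N^{\rm vir})}\quad\text{in }H^{\mathsf T}(X)_{\rm loc}.$$

**(C) Cosection localization.** A cosection $h^1(E^\vee)\to\mathcal O_X$ with zero scheme $Z$ gives a class $[X]^{\rm vir}_Z\in H(Z)$ that pushes forward to $[X]^{\rm vir}$. This class depends only on $X$, $\tau_X$ and $Z$. It is deformation invariant. More generally, for a cosection on $Y$ with zero scheme $Z$, we have $f^![Y]^{\rm vir}_Z=[X]^{\rm vir}_{f^{-1}Z}$ whenever $\tau_X=\tau_f+f^*\tau_Y$.

**(D) Stacks.** The construction, (A) and (C) extend to the limit theory $\mathcal H$, for morphisms of Deligne–Mumford type between stacks with good approximations. These include quasi-projective Deligne–Mumford stacks. Formula (B) extends to $[X/G]$ when $G\times\mathsf T$ acts linearly on $X$ with an equivariant obstruction theory. Precise statements are in §6.

We show in §7 that the classes agree with those of [KP]. The theorem therefore contains the main result of that paper, namely Theorems 4.9, 4.16, 5.2, 5.8, 6.6 and 6.8 with Propositions 4.17 and 5.7. No result of [KP] is used. We do not treat their conditional Theorem 4.4, which observes that Qu's argument also applies to theories already defined on Artin stacks.

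### Previous work

In Chow theory, virtual classes are due to Li–Tian [LT] and Behrend–Fantechi [BF]. Part (A) is due to Kim–Kresch–Pantev [KKP] and Manolache [Ma], part (B) to Graber–Pandharipande [GP], and part (C) to Kiem–Li [KL]. The proof of (B) was streamlined in [CKL] and [AKLPR]. Qu [Qu] proved (A) and (B) in K-theory, and Shen [Sh] constructed the class in cobordism. The general case is due to [KP]. The motivic approaches [Le, Kh, AKLPR] use the six operations and apply to theories represented by motivic spectra.

### What is new

The main contribution is the proof.

| Step | The known proof for general $H$ uses | We use |
|---|---|---|
| Construction | homology of cone stacks and bundle stacks | cones over schemes |
| (A) | two double deformation spaces and the normal sheaf computation of [KKP] | concatenation of equations |
| (B) | the concentration theorem, then (A) for a modified obstruction theory | the class of a linear subspace |
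| (C) | algebraic cobordism, its universality [LM], and Vishik's blow-up sequence [Vi] | gluing two formulas along a closed cover |

The proof also gives two statements that, to my knowledge, are new. The pullback formula needs only an identity in $K^0$, with no compatible triple of obstruction theories. The localized class depends only on $(X,\tau_X,Z)$. On stacks we need neither liftable obstruction theories nor quasi-projective morphisms, a generality announced in [KP, Remark 4.19].

Several ingredients are borrowed. Lemma 1 is the principle behind Siebert's formula [Si, Th]. Levine [Le] applied Jouanolou's device to obstruction theories, and Kuhn–Liu–Thimm [KLT] combined it with Siebert's principle. The trivialization in Lemma 6 is a trick of Elkik [El]. The computation in §4 is the "basic case" of [GP], and Lemma 9 is the cone reduction of [KL].

## 2. Preliminaries

### The axioms

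An intersection theory consists of graded groups $H(X)$, additive on disjoint unions, with projective pushforwards, smooth pullbacks, refined Gysin maps for regular embeddings, and exterior products with unit $1$. These operations are functorial, commute in Cartesian diagrams and satisfy the excess intersection formula. Lci pullback is independent of the factorization. One also requires the projective bundle formula and the following.

* **(EH)** Pullback along an *affine bundle*, meaning a torsor under a vector bundle, is bijective.
* **(Exc)** For closed $Z\subset X$, the sequence $H(Z)\to H(X)\to H(X\setminus Z)\to0$ is exact.
* **(DS)** $H(X)=\varinjlim H(Y)$, over projective maps $Y\to X$ with $Y$ smooth.

As usual, the projective bundle formula gives Chern classes, the Whitney formula and a formal group law [LM, §§4.1, 5.2]. We write $e$ for the top Chern class. From the group law we need only the inverse: there is a power series $\gamma$ with $c_1(L^\vee)=\gamma(c_1L)\,c_1(L)$.

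We omit degrees, pullbacks of bundles, and most pushforwards along closed embeddings from the notation. Where ranks vary, we work on each connected component. We write $0_V^!:H(V)\to H(X)$ for the inverse of pullback to a vector bundle $V$. On classes from a subbundle $V'$ it equals $e(V/V')\,0^!_{V'}$.

A section $s$ of $V$ gives a map $s^!:H(X)\to H(Z(s))$, the refined Gysin map of the zero section. The axioms give the following rules.

* **(Z1)** The maps $s^!$ commute with projective pushforwards, smooth pullbacks and each other, and $(s,s')^!=s'^!s^!$. The pushforward of $s^!\alpha$ to $X$ is $e(V)\alpha$. In particular, $s^!=e(V)$ if $s=0$.
* **(Z2)** If $s$ is regular, then $s^!$ is the Gysin map of $Z(s)\subset X$. If moreover $X$ and $Z(s)$ are smooth over $B$, then $s^!$ takes the pullback of a class on $B$ to its pullback.

A *tower* is a composite of affine bundles. Pullback along a tower is bijective by (EH). We use Jouanolou's device [Jo], whose equivariant form is in [Ho, §2].

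* **(J)** Every $X$ has an affine bundle $U\to X$ with $U$ affine. It can be chosen equivariant for a linear torus action.

We also need a nilpotence principle.

* **(N)** Let $c$ be an operator on $H$ of all $X$-schemes that commutes with closed pushforward and open restriction. If $c$ vanishes over each member of an open cover $O_1,\dots,O_n$ of $X$, then $c^n=0$.

Indeed, by (Exc) and induction, $c^j\alpha$ is pushed forward from the complement of $O_1\cup\dots\cup O_j$.

### Three lemmas on cones

**Lemma 1.** Let $C$ be a closed subcone of a vector bundle $V$ on $X$. The map $0_V^!:H(C)\to H(X)$ depends only on the cone $C$ and the class $[V]\in K^0(X)$.

*Proof.* Let $\pi:\bar C=\mathbb P(C\oplus\mathcal O)\to X$ and $Q=(V\oplus\mathcal O)/\mathcal O(-1)$. The section $(0,-1)$ of $Q$ has no zeros at infinity. On $C$ it is the tautological section of $V\cong Q|_C$. By (Exc), a class $\xi\in H(C)$ extends to some $\bar\xi\in H(\bar C)$. Then (Z1) gives
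$$0_V^!\xi=\pi_*\big(e(Q)\bar\xi\big).$$
By the Whitney formula, $e(Q)$ depends only on $[Q]=[V]+1-[\mathcal O(-1)]$. ∎

Let $U\subset M$ be closed, with ideal $I$ and normal cone $C$. The scheme $D=\operatorname{Spec}_M\mathcal O_M[t,I/t]$ equals $M\times\mathbb G_m$ over $t\ne0$ and $C$ over $t=0$.

By (Exc), every $\alpha\in H(M)$ has an *extension* $\tilde\alpha\in H(D)$, meaning a class that restricts to the pullback of $\alpha$ on $M\times\mathbb G_m$. Put
$$\operatorname{sp}\alpha=t^!\tilde\alpha\in H(C).$$
This is well defined. Indeed $e(\mathcal O)=0$, so by (Exc), on any scheme with a function $t$ the class $t^!\beta$ depends only on $\beta|_{t\neq0}$. For a second pair we write $I',C',D',\operatorname{sp}'$.

**Lemma 2.** Let $a:M'\to M$ be smooth. Let $U'\subset a^{-1}U$ be closed and affine, with $h:U'\to U$ smooth. Let $N$ be the normal bundle of $U'$ in $a^{-1}U$, so that $[N]=T_a-T_h$. Then $C'\cong h^*C\oplus N$, and $\operatorname{sp}'a^*\alpha$ is the pullback of $\operatorname{sp}\alpha$.

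*Proof.* Near a point of $U'$, choose relative coordinates $x,y$ for $a$ with $I'=I+(y)$. There $D'$ is étale over $\operatorname{Spec}\mathcal O_D[x,y/t]$, an affine space over $D$. Hence $D'\to D$ is smooth. It pulls an extension of $\alpha$ back to an extension of $a^*\alpha$, which gives the formula.

The same coordinates show that
$$0\to h^*(I/I^2)\to I'/I'^2\to N^\vee\to0$$
is exact, and that any splitting induces $C'\cong h^*C\oplus N$. A splitting exists because $U'$ is affine. ∎

**Lemma 3.** Let $s$ be a section of a vector bundle $W$ on $M$, and let $U'=U\cap Z(s)\subset M$. Then $C'\subset (C\oplus W)|_{U'}$, and on the latter scheme
$$\operatorname{sp}'\alpha=\operatorname{pr}^*s^!\operatorname{sp}\alpha .$$

*Proof.* Let $y$ be the tautological section of $W$ on $D\times_MW$, and let $R=Z(s-ty)$. The fibre of $R$ over $t=0$ is $(C\oplus W)|_{U'}$. Setting $y=s/t$ embeds $D'$ as a closed subscheme of $R$, equal to $R$ over $t\neq0$.

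Take extensions $\tilde\alpha$ on $D$ and $\tilde\alpha'$ on $D'$. By (Z2), the classes $\tilde\alpha'$ and $(s-ty)^!\operatorname{pr}^*\tilde\alpha$ on $R$ agree over $t\ne0$. Apply $t^!$ to both and use (Z1). ∎

## 3. Virtual pullbacks

### Models

Let $f:X\to Y$ be a morphism and $\tau\in K^0(X)$. A *model* of $(f,\tau)$ is a commutative square
$$\begin{array}{ccc}U&\hookrightarrow&M\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle q}\\ X&\xrightarrow{\ f\ }&Y\end{array}\tag{1}$$
with $p,q$ smooth and $U$ closed in $M$, together with a vector bundle $V$ on $U$ and a surjection $\theta:V^\vee\to I/I^2$, such that
$$p^*\tau=T_q-T_p-V\quad\text{in }K^0(U).\tag{2}$$
The surjection embeds $C$ in $V$. The model is *full* if $p$ is a tower. We call $(f,\tau)$ *admissible* if it has a full model.

**Lemma 4.** Let $E$ be an obstruction theory for $f$, and take a square (1) with $U$ affine. There are a vector bundle $V$ and a surjection $\theta:V^\vee\to I/I^2$ with
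$$p^*E\oplus\Omega_p\cong[V^\vee\xrightarrow{d\theta}\Omega_q|_U].$$
In particular, (2) holds for $\tau_f$. The same is true equivariantly for a torus, and when $f$ is a morphism of stacks of Deligne–Mumford type.

*Proof.* Vector bundles on $U$ are projective objects, also equivariantly. Hence the obstruction theory lifts to a map $p^*E\to p^*\mathbb L_f$, and the triangle $p^*\mathbb L_f\to\mathbb L_{U/Y}\to\Omega_p$ splits. We obtain a map $E'=p^*E\oplus\Omega_p\to\mathbb L_{U/Y}$ that is bijective on $h^0$ and surjective on $h^{-1}$.

By projectivity again, $\Omega_q|_U\to\mathbb L_{U/Y}$ lifts to $E'$. Complete this to a map of triangles
$$(\Omega_q|_U\to E'\to E'')\longrightarrow(\Omega_q|_U\to\mathbb L_{U/Y}\to\mathbb L_{U/M}).$$
The complex $E''$ has amplitude $[-1,0]$. By the five lemma, $h^0(E'')=0$ and $h^{-1}(E'')\to I/I^2$ is surjective. So $E''=V^\vee[1]$ for a vector bundle $V$, and this surjection is $\theta$. The map of triangles identifies the differential with $d\theta$, up to a sign that we absorb in $\theta$. ∎

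Thus $(f,\tau_f)$ is admissible: take $U$ from (J) and embed it in $M=Y\times\mathbb A^n$.

**Proposition 5.** If $(f,\tau)$ is admissible, there is a unique map $f^!:H(Y)\to H(X)$ such that
$$p^*f^!=0_V^!\operatorname{sp}q^*$$
for every model.

*Proof.* Write $\mu$ for the right side. A model and a pair $U'\subset M'$ as in Lemma 2 give a new model, with bundle $V\oplus N$. Call it a *refinement*. By Lemma 2, its operator is $h^*\mu$.

Fix a full model, indexed by $1$, and set $f^!=(p_1^*)^{-1}\mu_1$. Take any other model, indexed by $2$. Choose an affine bundle $M'\to M_1\times_YM_2$ with $M'$ affine, and let $U'$ be the preimage of $U_1\times_XU_2$.

Both models refine to $U'\subset M'$, and by (2) the two resulting bundles have the same class. Lemma 1 gives
$$h_2^*\mu_2=h_1^*\mu_1=h_1^*p_1^*f^!=h_2^*p_2^*f^!.$$
Since $h_2$ is a tower, $\mu_2=p_2^*f^!$. ∎

### Charts

A *chart* is a full model in which $U=Z(s)$ for a section $s$ of a bundle $W$ on $M$, with $V=W|_U$ and $\theta$ induced by $s$. Apply Lemma 3 to the pair $M\subset M$, for which $\operatorname{sp}$ is the identity. It shows that in a chart
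$$p^*f^!=s^!q^*.\tag{3}$$

**Lemma 6.** Let $(f,\tau)$ be admissible, and let $Y'\to Y$ be a tower with $Y'$ affine. There is a chart with $M=Y'\times A$ and $s:M\to W$, where $A$ and $W$ are vector spaces.

Suppose that a torus acts linearly on $X$ and trivially on $Y$ and $Y'$, and that $\tau$ comes from an equivariant obstruction theory. Then the chart can be chosen equivariant, with $A$ and $W$ representations and with (2) holding equivariantly.

*Proof.* A full model gives $U\to Y$ the obstruction theory $[V^\vee\to\Omega_q|_U]$, of class $p^*\tau+T_p$. A chart for that pair is a chart for $(f,\tau)$. So we may assume that $\tau$ comes from an obstruction theory.

Choose an affine bundle $U\to X\times_YY'$ with $U$ affine, and a closed embedding $U\subset M=Y'\times A$ over $Y'$. Lemma 4 makes this a full model.

Since $U$ is affine, $V\oplus N=U\times W$ for some bundle $N$ and vector space $W$. Let $U'$ be the total space of $V$, embedded in $M'=M\times W$. Its normal bundle in $U\times W$ is $N$. The refinement to $U'\subset M'$ is therefore a full model with trivial bundle $W$.

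As $M'$ is affine, the surjection $W^\vee\otimes\mathcal O_{U'}\to I'/I'^2$ lifts to a map $s:M'\to W$ with $I'=(s)+I'^2$. The ideal of $U'$ in $Z(s)$ equals its square, so $U'$ is open and closed in $Z(s)$.

Choose a function $u$ on $M'$ that is $1$ on $U'$ and $0$ on the rest of $Z(s)$. Add one variable $z$ and one equation $uz-1$. The zero scheme is now exactly $U'$, and (2) still holds.

All these choices can be made equivariantly, because representations of a torus are completely reducible. ∎

### Proof of (A)

We prove (A) for all admissible pairs.

*Composition.* Let $X\xrightarrow{f}Y\xrightarrow{g}S$. By Lemma 6, $g$ has a chart $U=Z(s)\subset M$ with $M$ affine. Apply Lemma 6 to $f$ with $Y'=U$. This gives a chart $U'=Z(s')\subset U\times A$, with a tower $p':U'\to X$.

Extend the functions $s'$ to $M\times A$. Then $U'=Z(s,s')\subset M\times A$. Adding the two identities (2) shows that this is a chart for $(gf,\ \tau_f+f^*\tau_g)$. By (3) and (Z1),
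$$p'^*(gf)^!=s'^!s^!\operatorname{pr}^*q^*=s'^!\operatorname{pr}^*p^*g^!=p'^*f^!g^!.$$
Hence $(gf)^!=f^!g^!$.

*Commutation.* Any base change of a chart is a chart. So (3) and (Z1) show that $f^!$ commutes with projective pushforwards and smooth pullbacks. Two virtual pullbacks in a Cartesian square commute because both composites are the virtual pullback of the same morphism with the same class.

*Ordinary pullbacks.* If $f$ is smooth and $\tau=T_f$, the chart $U=M=X$ gives $f^!=f^*$.

Let $v:X\to Y$ be a regular embedding and $\tau=-N_v$. In a chart, $j:U\to q^{-1}X$ is a closed embedding of smooth $X$-schemes. So $U\subset M$ is a regular embedding, and its codimension is $\operatorname{rk}W$ by (2). Thus $s$ is regular. After any base change,
$$s^!q^*=j^!q^*v^!=p^*v^!,$$
where $j^!$ and $v^!$ are the refined Gysin maps. The virtual pullback is therefore $v^!$. The lci case follows by composition. ∎

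## 4. Torus localization

By definition $H^{\mathsf T}(X)=\varprojlim_jH(X\times_{\mathsf T}P_j)$, where $P_j=(\mathbb A^j\setminus0)^{\dim\mathsf T}$. The operations above commute with the transition maps, so they and their identities pass to the limit. In particular, (3) holds for an equivariant chart. Superscripts $0$ and $m$ denote fixed and moving parts.

*Euler classes.* Let $N$ be a bundle of rank $r$ and weight $\lambda\ne0$ on a scheme with trivial action. The operator $e(N)-c_1(\lambda)^r$ vanishes over every open set that trivializes $N$. By (N) it is nilpotent, with an exponent independent of $j$. Hence $e(N)$ is invertible after localization. By the Whitney formula, $e$ extends multiplicatively to all moving K-theory classes.

*Towers.* Let $p:U\to X$ be an equivariant tower, and let $\iota_U:U^{\mathsf T}\to U$ be the inclusion. We claim that $p_0:U^{\mathsf T}\to F$ is a tower with tangent bundle $T_p^0$, and that
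$$p^*\iota_*\beta=\iota_{U*}\frac{p_0^*\beta}{e(T_p^m)}.\tag{4}$$
It suffices to treat a torsor under a single bundle $B$. Decomposing by weights over $F$ shows that $U^{\mathsf T}$ is a $B^0$-torsor and that $U|_F=U^{\mathsf T}\times_FB^m$. So $U^{\mathsf T}$ is cut out in $U|_F$ by a regular section of $B^m$. Now (Z1) and (Z2) give (4).

*Proof of (B).* We prove a relative version. Let $f:X\to Y$ be invariant, with an equivariant obstruction theory of class $\tau$, and let $f_0=f|_F$. Take an equivariant chart $U=Z(s)\subset Y'\times A$, with $s$ valued in $W$.

On $Y'\times A^0$, equivariance forces $s=(s^0,0)$. So $U^{\mathsf T}=Z(s^0)$ there. The fixed part of (2) says that this is a chart for $(f_0,\tau^0)$. The moving part says that $\tau^m=A^m-W^m-T_p^m$ on $U^{\mathsf T}$.

Let $\kappa:Y'\times A^0\to Y'\times A$ be the inclusion and $q_0=q\kappa$. The coordinates of $A^m$ cut out $Y'\times A^0$, so $\kappa_*q_0^*\alpha=e(A^m)\,q^*\alpha$. By (3), (Z1) and (4),
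$$p^*f^!\alpha=s^!\kappa_*\frac{q_0^*\alpha}{e(A^m)}
=\iota_{U*}\left(\frac{e(W^m)}{e(A^m)}\,p_0^*f_0^!\alpha\right)
=p^*\iota_*\frac{f_0^!\alpha}{e(\tau^m)}.$$
Therefore
$$f^!\alpha=\iota_*\frac{f_0^!\alpha}{e(\tau^m)}.\tag{5}$$
The usual obstruction theory of $F$ has class $\tau^0$, and $N^{\rm vir}$ has class $\tau^m$. So (B) is the case $Y=\operatorname{Spec}k$, $\alpha=1$. ∎

## 5. Cosection localization

We use one consequence of (DS).

* **(MV)** If $X$ is the set-theoretic union of closed subschemes $X_1$ and $X_2$, then $H(X)$ is the pushout of $H(X_1)\leftarrow H(X_1\cap X_2)\to H(X_2)$. In particular, $H(X_{\rm red})=H(X)$.

To see this, note that by additivity the colimit in (DS) may be taken over connected $Y$. Such a $Y$ is integral, so it maps into $X_1$ or $X_2$. Homomorphisms on $H(X_1)$ and $H(X_2)$ that agree on $H(X_1\cap X_2)$ therefore define compatible homomorphisms on all the $H(Y)$. These give a unique homomorphism on $H(X)$.

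### The localized Gysin map

Let $\sigma:V\to\mathcal O_X$ be a cosection of a vector bundle, with zero scheme $Z\subset X$. Let $K\subset V$ be the zero scheme of $\sigma$ viewed as a function on $V$.

**Lemma 7.** There are maps $0_\sigma^!:H(K)\to H(Z)$ with the following properties.

(a) They commute with projective pushforwards, smooth pullbacks and the maps $s^!$, taken in the base $X$.

(b) The pushforward of $0^!_\sigma\xi$ to $X$ is $0_V^!\xi$. On classes from $V|_Z$, the map is $0^!_{V|_Z}$.

(c) Suppose that $\sigma$ is a section $\sigma_L$ of a line subbundle $L\subset V^\vee$. On classes from the annihilator $L^\perp\subset K$, the map is $\gamma(c_1L)\,\sigma_L^!\,0^!_{L^\perp}$.

*Proof.* If $V=0$, take the identity. Assume now that $V$ has positive rank.

*Step 1: $L$ is given.* As a set, $K=L^\perp\cup V|_Z$. On classes from $L^\perp|_Z$, the formula in (c) gives
$$\gamma(c_1L)\,c_1(L)\,0^!_{L^\perp}=e(V/L^\perp)\,0^!_{L^\perp}=0^!_{V}$$
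over $Z$. By (MV), it glues with $0^!_{V|_Z}$ to a map $\Phi_L:H(K)\to H(Z)$. Properties (a) and (b) hold on each of the two pieces, hence for $\Phi_L$.

*Step 2: $\Phi_L$ is independent of $L$.* Given another choice $L'$, the closed subschemes $Z$ and $\{L=L'\}$ cover $X$. The maps $\Phi_L$ and $\Phi_{L'}$ agree over each. They are therefore equal, by (a) and (MV).

*Step 3: the general case.* Let $\pi:\mathbb P(V^\vee)\to X$ be the bundle of lines $L\subset V^\vee$, and let $\bar\sigma$ be the induced section of $V^\vee/L$. Let $\rho:Z(\bar\sigma)\to X$ be the projection, and put $\rho^!=\bar\sigma^!\pi^*$. The operator
$$u=\rho_*\rho^!=\pi_*\,e(V^\vee/L)\,\pi^*$$
acts on $H$ of all $X$-schemes and commutes with the operations in (a).

Where $V$ is trivial, a nonzero constant vector gives a regular section of $V^\vee/L$ that vanishes along a section of $\pi$. So $u=1$ there. By (N), $u-1$ is nilpotent, and $u$ is invertible.

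Step 1 applies on $Z(\bar\sigma)$. Define
$$0_\sigma^!=\rho_*\,\Phi_L\,\rho^!\,u^{-1}.$$
Properties (a) and (b) follow from those of $\Phi_L$ and from $\rho_*\rho^!u^{-1}=1$. If $\sigma$ lies in a line subbundle $L_0$ on $X$, Step 2 gives $0^!_\sigma=\Phi_{L_0}\rho_*\rho^!u^{-1}=\Phi_{L_0}$. This is (c). ∎

**Lemma 8.** Let $C\subset V$ be a closed subcone with $C_{\rm red}\subset K$. The map $0^!_\sigma:H(C)\to H(Z)$ depends only on $C$, $[V]$ and the subscheme $Z$. For any vector bundle $N$, the map for $C\oplus N\subset V\oplus N$ satisfies $0^!_{\sigma\oplus0}\operatorname{pr}^*=0^!_\sigma$.

*Proof.* Let $\hat X$ be the reduced blow-up of $X$ along $Z$. On $\hat X$, the cosection $\sigma$ is a section of a line subbundle $L\subset V^\vee$. The pair $(L,\sigma_L)$ is the line bundle of the exceptional divisor with its canonical section, so it depends only on $Z$.

Let $\hat C$ be the reduced closure of $C|_{X\setminus Z}$ in $C\times_X\hat X$. It is a subcone of $L^\perp$, and $[L^\perp]=[V]-[L^\vee]$.

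By (Exc), the images of $H(C|_Z)$ and $H(\hat C)$ generate $H(C)$. On the first image, $0_\sigma^!$ is $0^!_{V|_Z}$. On the second, it is formula (c) followed by pushforward to $Z$. Lemma 1 applies to both formulas, and adding $N$ changes neither. ∎

### The localized class

A *$Z$-model* of $(X,\tau)$ is a model over $\operatorname{Spec}k$ together with a cosection $\sigma:V\to\mathcal O_U$ that has zero scheme $p^{-1}Z$ and vanishes on $C_{\rm red}$.

**Lemma 9.** Let $X$ be a scheme or Deligne–Mumford stack with an obstruction theory and a cosection with zero scheme $Z$. Then every model given by Lemma 4 is a $Z$-model.

*Proof.* By Lemma 4, $p^*h^1(E^\vee)=\operatorname{coker}(T_M|_U\to V)$. We obtain $\sigma:V\to\mathcal O_U$ with zero scheme $p^{-1}Z$ and $d\theta(\sigma)=0$. Locally, lift $\theta(\sigma)$ to $w\in I$. Then $dw\in I\Omega_M$, and $\sigma|_C$ is the restriction of the function $w/t$ on $D$.

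Since $C$ is a Cartier divisor in $D$, each closed point of $C$ is the centre of an arc $\operatorname{Spec}\bar k[[z]]\to D$ on which $t\neq0$. Along the arc $I\subset(t)$, so $t$ divides $dw/dz$. As $w$ vanishes at $z=0$ and the characteristic is zero, $\operatorname{ord}w>\operatorname{ord}t$. So $w/t$ vanishes at the centre. ∎

*Proof of (C).* By Lemma 9, a full $Z$-model exists. The rest of the argument uses only this fact.

A refinement of a $Z$-model is a $Z$-model, with cosection $\sigma\oplus0$. Under refinement, the class $0^!_\sigma\operatorname{sp}[M]$ is replaced by its pullback, by Lemmas 2, 7(a) and 8. The proof of Proposition 5 therefore applies, with Lemma 8 in place of Lemma 1. It gives a unique class $[X]^{\rm vir}_Z\in H(Z)$ such that
$$p^*[X]^{\rm vir}_Z=0^!_\sigma\operatorname{sp}[M]$$
for every $Z$-model. This class depends only on $(X,\tau_X,Z)$. By Lemma 7(b) it pushes forward to $[X]^{\rm vir}$.

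Now let $f:X\to Y$ be admissible, and let $U\subset M$ be a full $Z$-model of $Y$. After refining, we may assume that $M$ is affine. By Lemma 6, $f$ has a chart $U'=Z(s)\subset U\times A$, with a tower $p':U'\to X$. Extend $s$ to a map $M\times A\to W$.

Apply Lemma 3 to $U\times A\subset M\times A$ and $s$. It shows that $U'\subset M\times A$, with bundle $V\oplus W$ and cosection $\sigma\oplus0$, is a full $f^{-1}Z$-model of $(X,\ \tau_f+f^*\tau_Y)$. Lemmas 3, 8 and 7(a) give
$$p'^*[X]^{\rm vir}_{f^{-1}Z}
=0^!_{\sigma\oplus0}\operatorname{pr}^*s^!\operatorname{sp}[M\times A]
=s^!\,0^!_\sigma\operatorname{sp}[M\times A].$$
By (3), the last class is $p'^*f^![Y]^{\rm vir}_Z$. This proves the pullback formula.

Deformation invariance is the case where $f$ is a base change of a regular embedding $v$, such as the inclusion of a point in the smooth base of a family. There $f^!=v^!$ by (A). ∎

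## 6. Stacks

As in [KP, Definition 3.3], our stacks have quasi-projective diagonal. The *limit theory* is $\mathcal H(\mathcal X)=\varprojlim H(S)$, taken over smooth maps $S\to\mathcal X$ from schemes, with lci pullbacks as transition maps. We write $\alpha_S$ for the components of a class. Projective pushforward and smooth pullback are defined on components.

Call $\mathcal Y$ *approximable* if there is a sequence $Y_1\to Y_2\to\cdots$ of schemes smooth over $\mathcal Y$ such that
$$H(S)=\varprojlim_iH(S\times_{\mathcal Y}Y_i)\quad\text{for every scheme }S\to\mathcal Y.\tag{6}$$
This condition is part of the definition of a good system of approximations in [KP], and it is all we need. It passes to every stack quasi-projective over $\mathcal Y$.

*Quotient stacks are approximable.* Let $G$ be a linear algebraic group. Take Totaro's schemes $B_i=P_i/G$ [To], where $P_i$ is open in a representation and the codimension of its complement tends to infinity.

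The scheme $S_i=S\times_{BG}B_i$ is open in a vector bundle over $S$, so $H(S)\to H(S_i)$ is surjective. For injectivity we may assume by (J) that $S$ is affine. Once the codimension exceeds $\dim S$, a general section of the bundle lies in $S_i$, and pullback along it is a left inverse.

So $BG$ is approximable, and hence so is $[X/G]$ for any linear action on a scheme $X$. This covers quasi-projective Deligne–Mumford stacks.

### Proof of (D)

All stacks below are approximable.

*Construction.* Let $f:\mathcal X\to\mathcal Y$ be of Deligne–Mumford type, with an obstruction theory. A *lift* of $f$ is a map of schemes $h:S\to R$ over $f$, where $S\to\mathcal X$ and $R\to\mathcal Y$ are smooth. Give it the class
$$\tau_h=\tau_f+T_{S/\mathcal X}-T_{R/\mathcal Y}.$$
This pair is admissible. Indeed, take $U\to S$ from (J), embed $U$ in $R\times\mathbb A^n$, and apply Lemma 4 to $U\to\mathcal X$ and $R\times\mathbb A^n\to\mathcal Y$.

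Let $\alpha\in\mathcal H(\mathcal Y)$. Two lifts with source $S$ factor through a common one, $S\to R\times_{\mathcal Y}R'$. So by (A), the class $h^!\alpha_R\in H(S)$ is independent of the lift and compatible with transition maps in $S$.

For arbitrary $S$, each $S\times_{\mathcal Y}Y_i$ is the source of a lift. By (6), there is therefore a unique $f^!\alpha\in\mathcal H(\mathcal X)$ with
$$(f^!\alpha)_S=h^!\alpha_R\quad\text{for every lift }h.\tag{7}$$
For $\mathcal Y=\operatorname{Spec}k$ this defines $[\mathcal X]^{\rm vir}=f^!1$.

*Part (A).* By (6), it suffices to compare components at sources of lifts. A projective base change of a lift is a lift. A lift of a smooth base change of $f$ is a lift of $f$ with the same class. So (7) and the scheme case give commutation with projective pushforwards and smooth pullbacks.

Let $g:\mathcal Y\to\mathcal W$ be a second such morphism, and let $W_j$ approximate $\mathcal W$. By (6), a class on $\mathcal X$ is determined by its components at the schemes $S'=S\times_{\mathcal Y}Y_i\times_{\mathcal W}W_j$. The projection $h:S'\to W_j$ is a composite of lifts, through $Y_i\times_{\mathcal W}W_j$. Hence $(f^!g^!\alpha)_{S'}=h^!\alpha_{W_j}$, where $\tau_h$ is formed from $\tau_f+f^*\tau_g$. This gives functoriality. Commutation of virtual pullbacks follows as in §3.

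*Part (C).* Let $\mathcal X$ be Deligne–Mumford, with approximations $X_i$ and a cosection with zero locus $\mathcal Z$. For smooth $S\to\mathcal X$, put $Z_S=\mathcal Z\times_{\mathcal X}S$. By Lemma 9, the pair $(S,\ \tau_{\mathcal X}+T_{S/\mathcal X})$ has a full $Z_S$-model. By §5, the classes $[S]^{\rm vir}_{Z_S}$ are compatible with transition maps.

They are the components of a unique class $[\mathcal X]^{\rm vir}_{\mathcal Z}\in\mathcal H(\mathcal Z)$. Its component at an arbitrary smooth $S'\to\mathcal Z$ is obtained by pulling $[X_i]^{\rm vir}_{Z_{X_i}}$ back to $S'\times_{\mathcal X}X_i$ and applying (6). The identities of (C) hold on each $Z_S$, by (6), (7) and §5. So they hold in the limit theory.

*Part (B).* Let $G\times\mathsf T$ act linearly on $X$ with an equivariant obstruction theory. Put $\mathcal X=[X/G]$, $\mathcal F=[X^{\mathsf T}/G]$ and $X_i=X\times_GP_i$.

The map $f_i:X_i\to B_i$ inherits a $\mathsf T$-equivariant obstruction theory, and $X_i^{\mathsf T}=X^{\mathsf T}\times_GP_i$. The classes $f_i^![B_i]$ are the components of $[\mathcal X]^{\rm vir}$, and likewise for $\mathcal F$. Applying (5) to $[B_i]$ for every $i$ gives
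$$[\mathcal X]^{\rm vir}=\iota_*\frac{[\mathcal F]^{\rm vir}}{e(N^{\rm vir})}\quad\text{in }\varprojlim_iH^{\mathsf T}(X_i)_{\rm loc}.$$
This is the statement of [KP, Theorem 6.8]. ∎

## 7. Agreement with the usual definitions

Cone stacks appear in this section only to state the definitions we compare with.

Factor $f$ as $X\subset M\xrightarrow{q}Y$ with $q$ smooth, and write $E^\vee=[E_0\to E_1]$. Let $C_1\subset E_1$ be the preimage of the intrinsic normal cone $\mathfrak C=[C/T_q]\subset[E_1/E_0]$. The cone $C_2=C\times_{\mathfrak C}C_1$ sits in exact sequences of cones
$$0\to E_0\to C_2\to C\to0,\qquad 0\to T_q\to C_2\to C_1\to0.$$
The virtual pullback of $\alpha$ in [KP] is by definition $0^!_{E_1}\xi$, where $\xi\in H(C_1)$ has the same pullback to $C_2$ as $\operatorname{sp}q^*\alpha$.

Choose an affine bundle $M'\to M$ with $M'$ affine, and let $p:U=X\times_MM'\to X$. Lemma 4 embeds $p^*C=C_{U/M'}$ in a bundle $V$ of class $T_q-\tau_f$. Over the affine scheme $U$ both sequences split. So $p^*C_2$ embeds in both $V\oplus E_0$ and $E_1\oplus T_q$, and these bundles have the same class. Lemma 1 gives $p^*0^!_{E_1}\xi=p^*f^!\alpha$. The two virtual pullbacks therefore agree.

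In the presence of a cosection, the same argument with Lemma 8 gives $[X]^{\rm vir}_Z=0^!_\sigma\xi$. By Lemma 7, $0^!_\sigma$ satisfies the Kiem–Li blow-up formula, which [KP] take as the definition in cobordism. They transport the resulting class to $H$ by a morphism of theories, and our construction commutes with such morphisms. So the localized classes agree too.

On stacks, the classes of [KP] are limits of the scheme classes over the approximations. The obstruction theories they use there have the classes $\tau_h$ of §6, so these limits agree with ours.
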